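\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\bU}{\overline{U}}
\newcommand{\hU}{\widehat{U}}

\begin{document}

\title[Algebraic measures without resolution of singularities]{The Fourier transform of algebraic measures without resolution of singularities}
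\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave front set, Fourier transform, $p$-adic, logarithmic vector fields}

\begin{abstract}
Aizenbud and Drinfeld proved that the wave front set of the Fourier transform of an algebraic measure over a local field of characteristic $0$ lies in an isotropic algebraic subvariety, which can be chosen independently of the local field. We give a short self-contained proof of their theorem, including its relative and twisted forms, for all these fields at once.

The proof does not use resolution of singularities, D-modules, or the model theory of valued fields. An identity between logarithmic differentials provides enough vector fields on a normal compactification. Averaging along their flows reduces the theorem to non-stationary phase in one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

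The following statement combines the results of \cite[\S\S1.1--1.3]{AD}. The purpose of this paper is to give it a simpler proof.

\begin{introtheorem}[Aizenbud--Drinfeld]\label{thm:main}
Let $X$ and $Y$ be smooth varieties and $W$ a finite-dimensional vector space, all over a field $K$ of characteristic $0$. Suppose we are given a proper morphism $\phi:X\to Y\times W$, a regular top form $\omega$ on $X$, and a regular function $p$ on $X$.

Then there is a closed conic isotropic subvariety $L\subset T^*(Y\times W^*)$, defined over $K$, with the following properties. For an embedding of $K$ into a local field $F$ and a nontrivial additive character $\psi$ of $F$, consider the measure $\mu:=\phi_*(\psi(p)\,|\omega|)$ on $(Y\times W)(F)$.
\begin{enumerate}[(i)]
\item If $F$ is Archimedean, then $\mu$ is partially Schwartz along $W$.
\item For all $F$ and $\psi$, the Fourier transform $\hat\mu$ of $\mu$ along $W$ satisfies $\WF(\hat\mu)\subset L(F)$.
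\item If $p=0$, then $L$ can be chosen stable under the action of $\Gm$ induced by the homotheties of $W^*$.
\end{enumerate}
\end{introtheorem}

\begin{introcor}\label{cor:main}
There is a dense Zariski open subset of $Y\times W^*$, independent of $F$ and $\psi$, on whose $F$-points $\hat\mu$ is smooth.
\end{introcor}

\begin{remark*}
In \cite[\S5]{AD} a suitable $L$ is also described in terms of a chosen resolution of singularities. We do not reprove that description. Our $L$ is built from discriminants and derivatives of polynomials, and it may be larger.
\end{remark*}

\subsection{Method of the proof and comparison with related results}

Generic smoothness of $\hat\mu$ goes back to Bernstein \cite{Ber} for Archimedean $F$, via D-modules. For non-Archimedean $F$ it goes back to Hrushovski--Kazhdan \cite{HK} and Cluckers--Loeser \cite{CL}, via model theory. Wave front sets of larger classes of distributions are studied in \cite{CHLR,AC,ACRS}, with the help of model theory and, in \cite{AC}, of resolution of singularities as well.

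The simplest proof of Theorem~\ref{thm:main} known to us is that of \cite{AD}, in the condensed form sketched by Drinfeld \cite{Dri}. It uses the theorems of Nagata and Hironaka to reach a monomial local model. It then uses the behavior of wave front sets under pullback, pushforward and group actions, together with several facts on isotropic varieties. Drinfeld records in a footnote of \cite{Dri} that an argument meant to replace resolution by local uniformization had a gap.

We use none of these tools. In place of the theorems of Nagata and Hironaka we have Proposition~\ref{prop:free}, whose proof takes one page and relies on normalization and Nakayama's lemma. In place of the calculus of wave front sets we have a single averaging argument. It covers all local fields and the twist by $\psi(p)$, which need separate sections in \cite{AD}. The Tarski--Seidenberg theorem is used once, for the polynomial growth of $\mu$ when $F$ is Archimedean.

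Several ideas are borrowed.
\begin{itemize}
\item Induction on dimension through a projection and its branch locus is Jung's method. It is the basis of the proof of weak resolution by Bogomolov--Pantev \cite{BP}; see also \cite{AdJ} and the recent \cite{PS}. Those proofs go on to construct a smooth model, which we do not need.
\item Treating a polynomial together with all its derivatives is the device of Thom's lemma \cite{BCR} and of $p$-adic cell decomposition \cite{Coh,Den}.
\item Proposition~\ref{prop:free} is close to the existence of sch\"on open subsets, which Luxton and Qu \cite{LQ} deduce from Hironaka's theorem. The point here is its direct proof.
\item Viewing $\hat\mu$ as a direct image from a compactification of $X\times W^*$ comes from \cite{AD,Dri}. Our flows take over the role of the torus action in their local model, and our $L$ is a logarithmic version of their set of critical covectors. For a different use of vector fields in the study of direct images of $p$-adic measures, see \cite{AAC}.
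\end{itemize}

\subsection{Idea of the proof}

To bound $\WF(\hat\mu)$ we must show that certain integrals
\[
\int a\cdot\psi(f+\lambda g)\,|\tilde\omega|
\]
over $X\times W^*$ are negligible as $|\lambda|\to\infty$. Here $f$ is fixed and $g$ is pulled back from $Y\times W^*$. It suffices to have, near each point of a compactification, a vector field that moves $g$ while its flow changes the rest of the integrand in a controlled way. A logarithmic vector field with the right value at that point does this.

So the compactification need not be smooth. We only need its sheaf of logarithmic $1$-forms to be locally free. This property survives finite covers branched along the boundary, and it can therefore be arranged one variable at a time. The covectors $dg$ for which no suitable vector field exists are those that vanish at some point as logarithmic forms. A residue computation shows that they form an isotropic variety.

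\subsection{Structure of the paper}

Section~\ref{sec:prel} contains the conventions and two standard analytic lemmas. In \S\ref{sec:frames} we construct the compactification. In \S\ref{sec:proof} we define $L$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

\begin{enumerate}
\item Varieties, morphisms and differential forms are defined over $K$. A \emph{manifold} is a smooth variety. We write $\dlog s:=ds/s$.
\item A subvariety of $T^*M$ is \emph{isotropic} if the symplectic form vanishes on its smooth locus. This property is preserved by closures and finite unions. It holds if the Liouville $1$-form vanishes there, and for conic subvarieties the converse is also true.
\item $F$ is a local field containing $K$, with its normalized absolute value. We fix Haar measures and norms on $F$-vector spaces.
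\item For non-Archimedean $F$, a \emph{smooth} function is a locally constant one. If $V$ is a possibly singular variety, a function on $V(F)$ is smooth if it locally extends to a smooth function on an ambient affine space. Such functions admit partitions of unity.
\item A function of $\lambda\in F$ is \emph{negligible} if, as $|\lambda|\to\infty$, it is $O(|\lambda|^{-k})$ for every $k$ (for Archimedean $F$), or it eventually vanishes (for non-Archimedean $F$).
\item The distribution $\hat\mu$ is defined by
\[
\langle\hat\mu,\varphi\rangle:=\int\hat\varphi\,d\mu,\qquad
\hat\varphi(y,w):=\int_{W^*(F)}\varphi(y,\xi)\,\psi(\langle\xi,w\rangle)\,d\xi .
\]
For Archimedean $F$, we say that $\mu$ is \emph{partially Schwartz} along $W$ if it extends continuously to the smooth functions that are compactly supported along $Y$ and Schwartz along $W$.
\end{enumerate}

\subsection{The wave front set}\label{ss:wf}

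We use the definition of \cite{Hor,Hef}, with the conventions of \cite[Appendix A]{AD}. Let $M$ be a manifold with an \'etale map $m=(m_1,\dots,m_e):M\to\A^e$. Identify $T^*M$ with $M\times\A^e$ by means of the forms $dm_j$. Let $u$ be a distribution on $M(F)$, and let $(v,\eta_0)\in M(F)\times F^e$ with $\eta_0\ne0$. By definition, $(v,\eta_0)\notin\WF(u)$ provided that
\begin{equation}\label{eq:wf}
\big\langle u,\ \varphi\cdot\psi(\lambda\,\eta\cdot m)\big\rangle
\end{equation}
is negligible, uniformly for $\eta$ near $\eta_0$, for every test function $\varphi$ supported in some fixed neighborhood of $v$. Derivatives in $\lambda$ and $\eta$ need no separate treatment, since $\varphi$ is arbitrary.

Recall that $\WF(u)$ does not depend on the character used in \eqref{eq:wf}, and that $u$ is smooth wherever $\WF(u)$ lies in the zero section.

\begin{lemma}[Non-stationary phase]\label{lem:phase}
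Let $\Delta\subset F$ be a closed disc and $Q\subset F^k$ a compact set. Let $b(t,y)$ be smooth and $G(t,y)$ be $F$-valued and analytic near $\Delta\times Q$. Assume that $\partial G/\partial t$ has no zeros, and that $b$ vanishes for $t$ outside a compact subset of the interior of $\Delta$. Then $\int_\Delta b(t,y)\,\psi(\lambda G(t,y))\,dt$ is negligible, uniformly for $y\in Q$.
\end{lemma}

\begin{proof}
After a partition of unity, $(G,y)$ is a coordinate system on the support of $b$. In these coordinates the integral is the partial Fourier transform of a test function.
\end{proof}

\subsection{Growth of algebraic measures}

\begin{lemma}\label{lem:growth}
In the situation of Theorem~\ref{thm:main}, let $F$ be Archimedean and let $C\subset Y(F)$ be compact. Then the $|\omega|$-volume of $\phi^{-1}(C\times\{\|w\|\le R\})$ is bounded by a polynomial in $R$.
\end{lemma}

\begin{proof}
We may assume that $Y\times W$ is closed in an affine space. Cover $X$ by finitely many affine open sets $X_j$, each with a closed embedding $\iota_j$ into an affine space and an \'etale map $x_j$ to an affine space. The function
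\[
\nu(x):=\min\{\|\iota_j(x)\|: j\text{ such that }x\in X_j(F)\}
\]
on $X(F)$ is semialgebraic and locally bounded. Its supremum on the compact set $\{\|\phi\|\le R\}$ is therefore finite. By Tarski--Seidenberg it is a semialgebraic function of $R$, so it grows at most polynomially \cite[Proposition 2.6.1]{BCR}.

On the set $\{\|\iota_j\|\le T\}$, the map $x_j$ and the coefficient of $\omega$ in the coordinates $x_j$ are bounded by a polynomial in $T$. The fibers of $x_j$ have bounded cardinality. Hence the volume of this set is bounded by a polynomial in $T$.
\end{proof}

This proves Theorem~\ref{thm:main}(i).

\section{Logarithmic frames}\label{sec:frames}

\subsection{Free sets of units}

\begin{definition}
Let $U$ be an irreducible affine manifold of dimension $n$. A finite set $S\subset\cO(U)^\times$ is \emph{admissible} if the map $U\to\Gm^S$ is finite and unramified. For such $S$ we make the following definitions.
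\begin{enumerate}
\item $\bU_S$ is the normalization, in the field $K(U)$, of the closure of the image of $U$ in $(\PP^1)^S$. It is a normal projective variety, finite over $(\PP^1)^S$, and the preimage of $\Gm^S$ in it is $U$.
\item $\Omega_S$ is the $\cO_{\bU_S}$-module of rational $1$-forms generated by $\dlog s$, $s\in S$. Its restriction to $U$ is $\Omega^1_U$.
\item A \emph{frame} on an open set $V\subset\bU_S$ is a tuple $s_1,\dots,s_n\in S$ such that the forms $\dlog s_i$ are a basis of $\Omega_S|_V$.
\item $S$ is \emph{free} if $\Omega_S$ is locally free. Equivalently, there is a frame near every point.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:log}
Let $S$ be free and let $V\subset\bU_S$ be open. Then $\Omega_S(V)$ contains $da$ for every $a\in\cO(V)$, and $\dlog h$ for every $h\in\cO(V\cap U)^\times$.
\end{lemma}

\begin{proof}
Since $V$ is normal and $\Omega_S$ is locally free, it suffices to check this at the generic point of each prime divisor $H\subset V$. If $H$ meets $U$, there is nothing to prove.

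Otherwise, consider the stalk $\Lambda$ of $\Omega^1(\log H)$ at this generic point. It contains $da$, $\dlog h$ and all the forms $\dlog s$. So it is enough to show that the latter generate $\Lambda$. The residue gives an exact sequence
\[
0\to\Omega^1_{K(H)}\to\Lambda\otimes K(H)\to K(H)\to0 .
\]
Some $s\in S$ has a zero or a pole along $H$, and then $\dlog s$ has nonzero residue. Since $H$ is finite over $(\PP^1)^S$, the field $K(H)$ is finite over the subfield generated by those $s\in S$ that have order $0$ along $H$. Their logarithmic differentials therefore span $\Omega^1_{K(H)}$. We conclude by Nakayama's lemma.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $S$ be a free set on $U$ and let $U'\to U$ be a connected finite \'etale cover. Then every finite set $S'$ with $S\subset S'\subset\cO(U')^\times$ is free, and frames for $S$ pull back to frames for $S'$.
\end{corollary}

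\begin{proof}
Both $S$ and $S'$ are admissible on $U'$, and we have morphisms $\overline{U'}_{S'}\to\overline{U'}_S\to\bU_S$. Frames pull back to frames on $\overline{U'}_S$, so $S$ is free on $U'$. By Lemma~\ref{lem:log}, the sheaf $\Omega_S$ on $\overline{U'}_S$ contains $\dlog s'$ for all $s'\in S'$. Hence these frames pull back to frames on $\overline{U'}_{S'}$.
\end{proof}

\subsection{Existence of free sets}

\begin{proposition}\label{prop:free}
Every irreducible variety $Z$ contains a dense open affine submanifold $U$ that has a free set.
\end{proposition}

\begin{proof}
We use induction on $n=\dim Z$. For $n=0$ the empty set is free.

\emph{Step 1. Construction of $U$ and $S$.}
After shrinking, $Z$ is finite \'etale over an open subset of $\A^n$. By Corollary~\ref{cor:cover} we may thus assume that $Z$ is open in $\A^n$. Shrinking again, we may assume that
\[
Z=\{P\ne0\}\subset B\times\A^1,
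\]
where $B\subset\A^{n-1}$ is open and affine, and $P\in\cO(B)[x]$ is monic of degree $\ell\ge1$. Put $P_j:=\partial^jP/\partial x^j$. Let $E$ be the splitting field of $P_0\cdots P_{\ell-1}$ over $K(B)$. By a \emph{root} we mean a root of this product.

Shrink $B$ so that its normalization $B'$ in $E$ is \'etale over $B$, and so that the differences of distinct roots are units on $B'$. By induction, we can shrink $B$ further so that it has a free set $T$. Define
\[
U:=\{P_0\cdots P_{\ell-1}\ne0\}\subset B\times\A^1,\qquad r_j:=P_{j+1}/P_j,
\]
\[
S:=T\cup\{P_j\}\cup\{r_j/r_k\}\qquad(0\le j,k<\ell).
\]
Since $P_{\ell-1}-\ell!\,x\in\cO(B)$, the functions $P_j$ give a closed embedding $U\hookrightarrow B\times\Gm^\ell$. So $S$ is admissible.

Let $R$ be the local ring of a point $z\in\bU_S$. Each $r_j/r_k$ is a morphism $\bU_S\to\PP^1$, so either it or its inverse lies in $R$. Hence we can fix $k$ such that
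\[
r_j/r_k\in R\quad\text{for all }j.
\]
Let $t_1,\dots,t_{n-1}$ be a frame near the image of $z$ in $\overline B_T$. We will show that $t_1,\dots,t_{n-1},P_k$ is a frame near $z$.

\emph{Step 2. Two integrality statements.}
Let $\tilde R$ be the integral closure of $R$ in $E(x)$. For a root $a$, put
\[
u_a:=\frac1{r_k\,(x-a)} .
\]
Let $a$ run over the roots of $P_j$, with multiplicities. Taylor's formula gives
\[
\prod_a(1+\epsilon u_a)=\frac{P_j(x+\epsilon/r_k)}{P_j(x)}
=\sum_{i=0}^{\ell-j}\frac{\epsilon^i}{i!}\cdot\frac{r_j}{r_k}\cdots\frac{r_{j+i-1}}{r_k}\ \in R[\epsilon].
\]
Hence $u_a\in\tilde R$ for every root $a$.

Next, let $a\ne c$ be roots. By Corollary~\ref{cor:cover} and Lemma~\ref{lem:log}, applied to $B'$, the form $\dlog(c-a)$ is a combination of the $\dlog t_i$ with coefficients regular on the preimage in $\overline{B'}_T$ of an affine neighborhood of the image of $z$. Since $\overline{B'}_T\to\overline B_T$ is finite, these coefficients lie in $\tilde R$.

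\emph{Step 3. The key identity.}
For any two roots $a$ and $c$ we have
\[
u_c\dlog(x-a)=u_a\dlog(x-c)+(u_c-u_a)\dlog(c-a),
\]
with the last term omitted if $c=a$. Indeed, this is the equality $d(x-a)=d(x-c)+d(c-a)$ divided by $r_k(x-a)(x-c)$.

Sum it over the roots $c$ of $P_k$, with multiplicities. Since $\sum_cu_c=P_{k+1}/(r_kP_k)=1$, we get
\begin{equation}\label{eq:key}
\dlog(x-a)=u_a\dlog P_k+\sum_{c\ne a}(u_c-u_a)\dlog(c-a).
\end{equation}
By Step 2, every $\dlog(x-a)$ is thus an $\tilde R$-linear combination of the forms
\[
\dlog t_1,\ \dots,\ \dlog t_{n-1},\ \dlog P_k .
\]
So is every $\dlog P_j$, and hence every $\dlog s$ with $s\in S$. The displayed forms are a basis of $\Omega^1_{K(U)}$. The coefficients of $\dlog s$ therefore lie in $\tilde R\cap K(U)$, which equals $R$ because $\bU_S$ is normal.
\end{proof}

\begin{example*}
Take $B=\Gm$ with coordinate $y$, and $P=x^2-y$. The proof gives the frame $(y,P)$ where $x^2/y\ne0$, and the frame $(y,2x)$ where $x^2/y\ne1$.
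\end{example*}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Some notation}\label{ss:notation}

It suffices to treat the members of a finite open cover of $Y$, and then to take the union of the closures of the resulting varieties $L$. We may also treat the components of $X$ separately. So we assume that $Y$ is affine with an \'etale map $y$ to an affine space, that $X$ is irreducible, and that $\omega\ne0$.

Write $\phi=(\tau,\pi)$. Choose a basis of $W$, let $\pi_i$ be the components of $\pi$, and let $\xi_i$ be the dual coordinates on $W^*$. Put
\[
M:=Y\times W^*,\qquad m:=(y,\xi):M\to\A^e,\qquad q:=\tau\times\id:X\times W^*\to M .
\]
On $X\times W^*$ consider
\[
\tilde\omega:=\omega\wedge\bigwedge_i d\xi_i,\qquad f:=p+\langle\xi,\pi\rangle,\qquad g_\eta:=\sum_j\eta_j\,(m_j\circ q).
\]

Fix a finite set of generators of the algebra $\cO(M)$. List their pullbacks under $q$, together with $f$ and the $\pi_i$. Apply Proposition~\ref{prop:free} to the open set where $\tilde\omega$ and the nonzero functions of this list have no zeros. We get a dense open $U\subset X\times W^*$ with a free set $S$. By Corollary~\ref{cor:cover}, we may assume that $S$ contains all the nonzero functions of the list.

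Let $\hU\subset\bU_S$ be the open set where the pullbacks of the generators are finite. Then $q|_U$ extends to a proper morphism $q:\hU\to M$.

\subsection{Definition of $L$}

Let $\cE$ be the pullback of the vector bundle $\Omega_S$ to $\hU\times\A^e$. The pullback of the Liouville form under $q\times\id:\hU\times\A^e\to T^*M$ is
\[
\theta:=\sum_j\eta_j\,d(m_j\circ q).
\]
By Lemma~\ref{lem:log}, it is a section of $\cE$. Let $N\subset\hU\times\A^e$ be the zero locus of this section. Define
\[
L:=(q\times\id)(N)\ \cup\ (\text{zero section})\ \subset T^*M .
\]
This is a closed conic subvariety, and its definition does not involve $F$ or $\psi$.

The two properties of $L$ that we need follow from one observation.

\begin{lemma}\label{lem:res}
Let $C\subsetneq\hU\times\A^e$ be an irreducible closed subvariety. On the normalized blow-up along $C$, choose a prime divisor $H$ that maps onto $C$. Let $\alpha$ be a section of $\cE$ vanishing on $C$. Then $\alpha$, viewed as a rational $1$-form, is regular at the generic point of $H$, and its pullback to $H$ is zero.
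\end{lemma}

\begin{proof}
Let $t$ be a uniformizer of $H$. In a frame, $\alpha=\sum a_i\dlog s_i$, where the $a_i$ vanish on $C$ and so are divisible by $t$. Write $s_i=t^{k_i}s_i'$ with $s_i'$ invertible along $H$. The form $t\dlog s_i=k_i\,dt+t\dlog s_i'$ is regular, and its pullback to $H$ is zero.
\end{proof}

\begin{corollary}\label{cor:iso}
Every closed subvariety of $L$ is isotropic.
\end{corollary}

\begin{proof}
Let $L_1\subset L$ be closed and irreducible. We may assume that it is not contained in the zero section. Then some irreducible closed $C\subset N$ maps onto $L_1$. If $C=\hU\times\A^e$, then $\theta=0$. Otherwise $\theta$ pulls back to zero on $H$, by Lemma~\ref{lem:res}. In both cases the Liouville form on $L_1$ vanishes after a dominant pullback. Since the characteristic is $0$, it vanishes on the smooth locus of $L_1$.
\end{proof}

\begin{corollary}\label{cor:field}
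Let $z\in\hU(F)$ and $\eta_0\in F^e$ satisfy $(q(z),\eta_0)\notin L(F)$. Then there is a frame $s_1,\dots,s_n$ on an affine open neighborhood $V\subset\hU$ of $z$ such that the vector field $D:=s_1\,\partial/\partial s_1$ has the following properties:
\begin{enumerate}[(a)]
\item $D$ preserves $\cO(V)$, and $Dh/h\in\cO(V)$ for all $h\in\cO(V\cap U)^\times$;
\item $(Dg_{\eta_0})(z)\ne0$;
\item either $f\in\cO(V)$ or $Df=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vector fields $s_i\,\partial/\partial s_i$ are dual to the basis $\dlog s_i$. So (a) holds for every frame, by Lemma~\ref{lem:log}. Property (b) says that the first coordinate of $\theta(z,\eta_0)$ in this basis is nonzero, and we know that $\theta(z,\eta_0)\ne0$. If $f(z)\ne\infty$, it therefore suffices to take any frame on a small $V$ and reorder it.

Suppose that $f(z)=\infty$. We claim that the section $\theta-\dlog f$ of $\cE$ has no zero in $\{z\}\times F^e$. Otherwise, apply Lemma~\ref{lem:res} to the Zariski closure $C$ of such a zero. Then $\theta-\dlog f$ is regular along $H$. So is $\theta$, and hence so is $\dlog f$. But $f$ has a pole along $H$, so $\dlog f$ has nonzero residue there. This proves the claim.

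Since $\theta$ is linear in $\eta$, it follows that $(\dlog f)(z)$ and $\theta(z,\eta_0)$ are linearly independent in the fiber of $\Omega_S$ at $z$. We can thus choose a frame with $s_n=f$, and reorder its other members so that (b) holds. Then $Df=0$.
\end{proof}

\subsection{Reduction to the key estimate}

Fix a test function $\chi$ on $W(F)$ that equals $1$ near $0$. For a smooth compactly supported function $a$ on $\hU(F)$, put
\[
J_a(\lambda,\eta):=\int_{U(F)}a\cdot\chi(\lambda^{-2}\pi)\cdot\psi(f+\lambda g_\eta)\,|\tilde\omega| .
\]
This integral converges absolutely. Indeed, $\phi$ is proper, so the integrand vanishes outside a compact subset of $(X\times W^*)(F)$.

\begin{proposition}\label{prop:key}
Let $z$ and $\eta_0$ be as in Corollary~\ref{cor:field}. Then they have neighborhoods $O_z\subset\hU(F)$ and $Q_z\subset F^e$ such that, for every $a$ supported in $O_z$, the function $J_a(\lambda,\eta)$ is negligible uniformly for $\eta\in Q_z$.
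\end{proposition}

The proof is given in \S\ref{ss:key}. We first deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{lem:growth}, and $L$ is isotropic by Corollary~\ref{cor:iso}.

To prove (ii), let $(v,\eta_0)\in T^*M(F)$ lie outside $L(F)$. The map $q:\hU(F)\to M(F)$ is proper. So finitely many of the sets $O_z$, $z\in q^{-1}(v)$, cover the preimage of some neighborhood of $v$. Let $\varphi$ be a test function supported in this neighborhood. By Proposition~\ref{prop:key} and a partition of unity, $J_{\varphi\circ q}$ is negligible uniformly for $\eta$ in a compact neighborhood of $\eta_0$.

Write $\eta=(\eta',w)$, so that $\eta\cdot m=\eta'\cdot y+\langle\xi,w\rangle$. For $u=\hat\mu$, the pairing \eqref{eq:wf} equals
\begin{equation}\label{eq:pair}
\int_{X(F)}\psi\big(p+\lambda\,\eta'\cdot(y\circ\tau)\big)\;\hat\varphi(\tau,\pi+\lambda w)\,|\omega| .
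\end{equation}
If we insert the factor $\chi(\lambda^{-2}\pi)$ into \eqref{eq:pair}, we obtain $J_{\varphi\circ q}$. This follows from Fubini's theorem, since the complement of $U(F)$ has measure zero.

It remains to consider \eqref{eq:pair} with the factor $1-\chi(\lambda^{-2}\pi)$ inserted. There is $c>0$ such that, for large $|\lambda|$, on the support of this factor we have
\[
\|\pi\|\ge c|\lambda|^2\qquad\text{and}\qquad\|\pi+\lambda w\|\ge c\|\pi\| .
\]
For non-Archimedean $F$, the function $\hat\varphi$ has compact support, so this integral eventually vanishes. For Archimedean $F$, it is uniformly negligible by Lemma~\ref{lem:growth} and the rapid decay of $\hat\varphi$. Thus $(v,\eta_0)\notin\WF(\hat\mu)$.

To prove (iii), let $p=0$, so that $\mu$ does not depend on $\psi$. Replacing $\psi(x)$ by $\psi(tx)$ changes $\hat\mu$ by a homothety of $W^*$, and (ii) holds for every character. We may therefore replace $L$ by $\bigcap_{t\in\Q^\times}t\cdot L$. This closed conic subvariety is isotropic by Corollary~\ref{cor:iso}. It is stable under $\Gm$ because $\Q^\times$ is Zariski dense in $\Gm$.
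\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that a component of $L$ dominates a component of $Y\times W^*$. Then its projection is generically a submersion. Since the Liouville form vanishes on it, it lies in the zero section. Remove from $Y\times W^*$ the closures of the images of all the other components of $L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{ss:key}

Take $V$, $s_i$ and $D$ from Corollary~\ref{cor:field}. Shrink $V$ so that, for each $s\in S$, either $s$ or $s^{-1}$ is regular on $V$. Then $V\cap U=\{\sigma\ne0\}$ for some $\sigma\in\cO(V)$. On $V\cap U$ we can write
\[
\tilde\omega=h_0\,\dlog s_1\wedge\dots\wedge\dlog s_n,\qquad h_0\in\cO(V\cap U)^\times .
\]
Embed $V$ as a closed subvariety of some $\A^r$. Extend $D$, and the regular functions on $V$ that occur below, polynomially to $\A^r$.

\subsubsection{The flow}
The series $\Phi_t(x):=e^{tD}x$ converges for $(t,x)$ near $(0,z)\in F\times F^r$ and defines an analytic local flow. For Archimedean $F$ this is Cauchy's theorem. For non-Archimedean $F$ it holds because $D$ is bounded for the Gauss norm on a ball and $|1/k!|$ grows at most exponentially. The flow preserves $V(F)$, since $D$ preserves the ideal of $V$.

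For each $h\in\cO(V\cap U)^\times$, property (a) lets us define
\[
e_h(t,x):=\exp\int_0^t(Dh/h)(\Phi_{t'}x)\,dt',
\]
with termwise integration of the power series. This function is analytic and nonzero on a full neighborhood of $(0,z)$ in $F\times F^r$. For $x\in(V\cap U)(F)$ we have
\begin{equation}\label{eq:unit}
h(\Phi_tx)=h(x)\,e_h(t,x).
\end{equation}
Indeed, if $h\in\cO(V)$, then both sides are power series in $t$ that solve the same linear differential equation with the same initial value. The case $h=\sigma$ shows that the flow preserves $U(F)$. A general $h$ is a ratio of two units that lie in $\cO(V)$.

In particular, $\Phi_t$ multiplies $s_1$ by $e^t$ and fixes the other $s_i$. Hence
\begin{equation}\label{eq:jac}
\Phi_t^*|\tilde\omega|=|e_{h_0}(t,\cdot)|\cdot|\tilde\omega| .
\end{equation}
If some $\pi_i$ is identically zero, we put $e_{\pi_i}:=1$.

Set $G(t,x,\eta):=g_\eta(\Phi_tx)$. By (b), $\partial G/\partial t\ne0$ at $(0,z,\eta_0)$. Choose a closed disc $\Delta$ around $0$, compact neighborhoods $O\subset O'$ of $z$ in $F^r$, and a compact neighborhood $Q_z$ of $\eta_0$, so small that:
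\begin{itemize}
\item the statements above hold near $\Delta\times O'$ for the finitely many units that we use;
\item $\partial G/\partial t$ has no zeros on $\Delta\times O'\times Q_z$;
\item for all $t\in\Delta$, we have $\Phi_t(O)\subset O'$, and $\Phi_{-t}\circ\Phi_t=\id$ on $O'$.
\end{itemize}
Let $O_z$ be the intersection of $V(F)$ with the interior of $O$.

\subsubsection{Averaging}
Let $a$ be supported in $O_z$, and extend it to a smooth function on $F^r$. Choose a test function $\beta$ on the interior of $\Delta$ with $\int\beta=1$. In the integral $J_a$, make the change of variables $x\mapsto\Phi_tx$, multiply by $\beta(t)$, and integrate over $t$. By \eqref{eq:unit} and \eqref{eq:jac}, we get
\begin{equation}\label{eq:avg}
J_a(\lambda,\eta)=\int\limits_{O'\cap(V\cap U)(F)}\psi(f(x))
\left(\int_\Delta b\big(t,x,\lambda^{-2}\pi(x)\big)\,\psi\big(\lambda G(t,x,\eta)\big)\,dt\right)|\tilde\omega|,
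\end{equation}
where
\[
b(t,x,w):=\beta(t)\cdot a(\Phi_tx)\cdot\chi\big((e_{\pi_i}(t,x)\,w_i)_i\big)\cdot|e_{h_0}(t,x)|\cdot\psi\big(f(\Phi_tx)-f(x)\big).
\]
By (c), either $f$ is a polynomial in $x$, or the last factor is identically $1$. So $b$ is a smooth function of $(t,x,w)$ near $\Delta\times O'\times W(F)$. Since the $e_{\pi_i}$ have no zeros, $b$ vanishes on $\Delta\times O'\times W(F)$ for $w$ outside a compact set $C\subset W(F)$.

Apply Lemma~\ref{lem:phase} with parameters $(x,w,\eta)\in O'\times C\times Q_z$. It shows that the inner integral in \eqref{eq:avg} is negligible, uniformly in $x$ and $\eta$. For non-Archimedean $F$, this means that $J_a$ vanishes for large $|\lambda|$.

For Archimedean $F$, note that the inner integral is zero unless $\pi(x)\in\lambda^2C$, and that $q(x)$ stays in the compact set $q(O'\cap V(F))$. By Lemma~\ref{lem:growth}, the $|\tilde\omega|$-volume of the set of such $x$ grows at most polynomially in $|\lambda|$. So $J_a$ is uniformly negligible in this case as well. \qed

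\end{document}
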